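\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Invariant complex structures by mollification]{Rigidity of invariant complex structures: a proof by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

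\begin{abstract}
We give a short proof of a theorem of J.~Zhang: a bi-Lipschitz conjugacy from a holomorphic diffeomorphism to an ergodic affine automorphism of a compact quotient $\Gamma\backslash G$ is smooth, and in the weakly mixing case it carries the complex structure to a left-invariant one.

The main point is that a bounded invariant tensor field can be mollified without losing its invariance. This follows from an elementary lemma about length functions on Lie groups. The proof needs neither the smoothness of eigenfunctions nor Moore's theorem on the Mautner phenomenon.
\end{abstract}

\maketitle

\section{Introduction}
Holomorphic maps with rich dynamics are expected to be rigid. For instance, Ghys \cite{ghy95} conjectured that holomorphic Anosov diffeomorphisms are biholomorphically conjugate to affine models. When an affine model is already available, what remains is a question of regularity.

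\begin{problem}\label{problem}
Suppose that a holomorphic diffeomorphism is conjugate to an affine automorphism of a real homogeneous space. When is the conjugacy smooth, and which complex structures can it induce on that space?
\end{problem}

Zhang \cite{zha26} solved Problem~\ref{problem} for bi-Lipschitz conjugacies to ergodic models, by adapting the work of Damjanovi\'c--Wilkinson--Wu--Xu \cite{dwwx25} on Lipschitz centralizers. His proof uses a Jordan decomposition to express the push-forward of the complex structure through measurable eigenfunctions of the model. It then quotes \cite[Theorem~20]{dwwx25}, which says that these eigenfunctions are smooth.

The quoted result carries the difficulty. The shortest derivation of it that we know is in \cite[Section~2]{dwwx26}. There an eigenfunction is turned into an invariant function on a circle extension. A power of the extended map is embedded in a homogeneous flow, using algebraic hulls and a corrected form of Dani's suspension. Moore's theorem on unitary representations of general Lie groups \cite[Theorem~1.1]{moo80} then reduces the problem to an isometric flow, where one can average.

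This note works with the tensor field and the affine map as they are given. The Jordan decomposition, the eigenfunctions, the circle extension and the suspension all drop out. Moore's theorem is replaced by Lemma~\ref{lemma length}, which we prove in half a page.

\subsection{Length functions and mollifiers}
To an invariant tensor field $B$ on $\Gamma\backslash G$ we attach the function $\delta(g)$ that measures, in a suitable $L^1$ norm, how far translation by $g$ moves $B$. The linear part of the affine map preserves $\delta$. We show that this forces the linear part to be orthogonal modulo a normal subgroup that does not move $B$ at all. A mollifier that is radial in the remaining directions therefore keeps $B$ invariant.

\begin{example}
For the map $(x,y)\mapsto(x+\theta,y+x)$ of $\TT^2$, invariance gives $\delta(t/n,t)=\delta(t/n,0)$. Letting $n\to\infty$ yields $\delta(0,t)=0$. So $B$ does not depend on $y$, and modulo the $y$-direction the linear part is the identity.
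\end{example}

\subsection{Main result}
We prove the following statement, which is \cite[Theorem~A]{zha26}.

\begin{mainthm}[Zhang]\label{theorem main}
Let $\Gamma$ be a cocompact lattice in a simply connected real Lie group $G$ with Lie algebra $\fg$, and let $A$ be an affine automorphism of $\Gamma\backslash G$. Let $f$ be a holomorphic diffeomorphism of a compact complex manifold $(X,J_X)$, and let $h\colon X\to\Gamma\backslash G$ be a bi-Lipschitz homeomorphism with $h\circ f=A\circ h$.
\begin{itemize}
\item Assume that $A$ is ergodic for the Haar measure. Then $h$ is a $C^\infty$ diffeomorphism, and $J=h_*J_X$ lies in a finite-dimensional linear subspace $\cE_A\subset C^\infty(\Gamma\backslash G,\End(\fg))$ determined by $A$ alone. Consequently $h\colon(X,J_X)\to(\Gamma\backslash G,J)$ is biholomorphic and $A$ is $J$-holomorphic.
\item Assume that $A$ is weakly mixing for the Haar measure. Then $J$ is also left-invariant.
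\end{itemize}
\end{mainthm}

Here $\cE_A$ will simply be the space of all smooth $A$-invariant fields of endomorphisms.

\subsection{Relation to earlier arguments}
The first and last steps of our proof are Zhang's: regard $h_*J_X$ as a bounded measurable tensor field, and apply elliptic regularity once it is known to be smooth. The plan of passing to a quotient with an invariant inner product, and then approximating invariant objects by smooth invariant ones, appears in \cite[Lemma~2.1]{dwwx26}, where the quotient is supplied by Moore's theorem.

Lemma~\ref{lemma length} is a form of the Mautner phenomenon, and its conclusion is modelled on that of Moore's theorem. Its proof combines two old ideas. One is the connectedness argument behind Lyapunov stability and the local compactness of isometry groups \cite{dw28}. The other is the limit argument of Mautner's lemma \cite{mau57}; see \cite{bg17} for its history and metric versions. Margulis \cite{mar91} has another approach to Moore's theorem, through unipotent subgroups. Smoothing by convolution on a Lie group goes back to G\aa rding \cite{gar47}, and our treatment of weak mixing is the standard argument that rules out isometric factors \cite{gw16}. What we add is the direct proof of Lemma~\ref{lemma length} and its use to mollify the tensor field itself.

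\section{Preliminaries}

\subsection{Affine automorphisms}
Write $M=\Gamma\backslash G$, and let $m$ be the Haar measure, that is, the unique probability measure on $M$ invariant under right translations. An affine automorphism has the form $A(\Gamma g)=\Gamma\Phi(g)a$, where $a\in G$ and $\Phi$ is an automorphism of $G$ with $\Phi(\Gamma)=\Gamma$. The automorphism $\alpha(g)=a^{-1}\Phi(g)a$ satisfies
\begin{equation}\label{eq affine}
A(xg)=A(x)\alpha(g),\qquad x\in M,\ g\in G.
\end{equation}
In particular $A$ preserves $m$. We identify $TM$ with $M\times\fg$ by means of left-invariant vector fields. By \eqref{eq affine}, the derivative of $A$ is then the constant map $L=D_e\alpha$. A complex structure on $M$ becomes a map $M\to\End(\fg)$, and it is \textit{left-invariant} when this map is constant.

Since $m$ is positive on nonempty open sets, an ergodic $A$ has a dense orbit. Recall also that $A$ is weakly mixing if and only if $A\times A$ is ergodic for $m\times m$.

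\subsection{Two facts from analysis}\label{sec analysis}
Apart from basic Lie theory, we use two textbook results.
\begin{itemize}
\item \textit{Rademacher's theorem} \cite{eg92}. A locally Lipschitz map is differentiable almost everywhere, and its pointwise derivative is also its distributional derivative.
\item \textit{Elliptic regularity} \cite[Corollary~8.3.2]{hor90}. Let $P$ be a scalar linear differential operator with smooth complex coefficients, whose principal symbol vanishes at no nonzero real covector. Then every distribution $u$ with $Pu=0$ is smooth.
\end{itemize}

\section{Proofs}
We begin with the lemma on length functions. We use it to smooth invariant tensor fields, and then apply the result to $h_*J_X$.

\subsection{Automorphisms preserving a length function}
A \textit{length function} on $G$ is a continuous map $\delta\colon G\to[0,\infty)$ such that
\[
\delta(e)=0,\qquad \delta(g^{-1})=\delta(g),\qquad \delta(gg')\le\delta(g)+\delta(g').
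\]
It is allowed to vanish away from $e$.

\begin{lemma}\label{lemma length}
Let $\alpha$ be an automorphism of a connected Lie group $G$, let $L=D_e\alpha$, and let $\delta$ be a length function with $\delta\circ\alpha=\delta$. Then $\delta$ vanishes on a closed normal subgroup $N=\alpha(N)$, with Lie algebra $\fn$, such that the powers $L^n$, $n\in\ZZ$, are uniformly bounded on $\fg/\fn$.
\end{lemma}

\begin{proof}
The set $H=\delta^{-1}(0)$ is a closed subgroup with $\alpha(H)=H$, and $\delta$ is constant on every double coset $HgH$. Put $N=\bigcap_{g\in G}gHg^{-1}$. Both $\alpha$ and $\delta$ descend to $G/N$, so we may assume that $N=\{e\}$. Let $\fh$ be the Lie algebra of $H$.

\smallskip
\textit{Step 1: orbits starting near $e$ stay bounded modulo $H$.}
Let $C\subset G$ be a compact neighborhood of $e$, and let $p\colon G\to G/H$ be the projection. As a function on $G/H$, $\delta$ is continuous and vanishes only at $p(e)$, an interior point of the compact set $p(C)$. Hence there is $r>0$ such that $\delta\ge r$ on the boundary of $p(C)$. Let $\Omega\subset G$ be a connected open neighborhood of $e$ on which $\delta<r$. Each set $p(\alpha^n(\Omega))$ is connected and contains $p(e)$. It misses the boundary of $p(C)$, because $\delta<r$ on it. So it lies in $p(C)$, that is,
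\begin{equation}\label{eq trapped}
\alpha^n(\Omega)\subset CH\qquad\text{for all }n\in\ZZ.
\end{equation}

\smallskip
\textit{Step 2: the powers of $L$ are bounded.}
If they are not, then by rescaling and passing to a subsequence we find $n_k\in\ZZ$ and $v_k\in\fg$ with
\[
v_k\to0,\qquad L^{n_k}v_k\to v\ne0.
\]
Fix $g\in\Omega$ and $t\in\RR$. By \eqref{eq trapped}, $\alpha^{-n_k}(g)\in c_kH$ for some $c_k\in C$. Since $\delta$ is invariant under $\alpha^{-n_k}$ and constant on double cosets,
\[
\delta\bigl(g^{-1}\exp(tL^{n_k}v_k)\,g\bigr)=\delta\bigl(c_k^{-1}\exp(tv_k)\,c_k\bigr).
\]
The right side tends to $0$ because $C$ is compact. Thus $g^{-1}\exp(tv)g\in H$ for all $t$, which means that $\Ad(g^{-1})v\in\fh$.

The real-analytic map $G\to\fg/\fh$, $g\mapsto\Ad(g^{-1})v+\fh$, therefore vanishes on $\Omega$, and hence on all of $G$. It follows that $\exp(tv)\in N=\{e\}$ for all $t$. This contradicts $v\ne0$.
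\end{proof}

\subsection{Mollifying invariant tensor fields}
Define the linear map $T$ of $\End(\fg)$ by $Tw=LwL^{-1}$, and set
\[
\cE_A=\{F\in C^\infty(M,\End(\fg)):F\circ A=T\circ F\}.
\]

\begin{lemma}\label{lemma tensor}
Let $B\colon M\to\End(\fg)$ be bounded and measurable, with $B\circ A=T\circ B$ almost everywhere.
\begin{enumerate}[\rm(i)]
\item $B$ is an $L^1$-limit of elements of $\cE_A$.
\item If $A$ is ergodic, then $\dim\cE_A\le(\dim G)^2$, and $B$ coincides almost everywhere with an element of $\cE_A$.
\item If $A$ is weakly mixing, then this element is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a norm $|\cdot|$ on $\End(\fg)$. Let $W$ be the subspace on which
\[
\|w\|=\sup_{n\in\ZZ}|T^nw|
\]
is finite. Then $T$ is an isometry of $(W,\|\cdot\|)$. Since $T^n\circ B=B\circ A^n$ almost everywhere and $B$ is bounded, $B$ takes values in $W$ almost everywhere.

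Consider the linear isometries of $L^1(M,W)$ given by
\[
(R_gF)(x)=F(xg),\qquad UF=T\circ F\circ A^{-1}.
\]
The $R_g$ form a strongly continuous representation of $G$. We have $UB=B$, and \eqref{eq affine} gives $UR_g=R_{\alpha(g)}U$. Hence
\[
\delta(g)=\|R_gB-B\|_{L^1(M,W)}
\]
is a length function with $\delta\circ\alpha=\delta$. Let $N$ be given by Lemma~\ref{lemma length}. Then $R_gB$ depends only on $gN$. As $N$ is normal, $R_{\exp v}B$ depends only on the class of $v$ in $\fg/\fn$.

The powers of $L$ form a relatively compact subgroup of $\mathrm{GL}(\fg/\fn)$, so they preserve an inner product. Choose a linear splitting $\fg\cong\fn\oplus\fg/\fn$, and multiply a bump function on $\fn$ by a radial bump function on $\fg/\fn$. For each $\eps>0$ this gives a probability measure $\nu_\eps$ on $\fg$ with smooth density, supported within distance $\eps$ of $0$, whose projection to $\fg/\fn$ is $L$-invariant. Put
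\[
B_\eps=\int_{\fg}R_{\exp v}B\,d\nu_\eps(v).
\]
Then $B_\eps\to B$ in $L^1$ as $\eps\to0$. Because the integrand factors through $\fg/\fn$,
\[
UB_\eps=\int_{\fg}R_{\exp Lv}B\,d\nu_\eps(v)=B_\eps.
\]
For small $\eps$ we have $\exp_*\nu_\eps=\eta_\eps(g)\,dg$, where $\eta_\eps\in C_c^\infty(G)$ and $dg$ is a left Haar measure. Thus $B_\eps$ is represented by the function
\[
\Gamma y\longmapsto\int_G\eta_\eps(y^{-1}g)\,B(\Gamma g)\,dg,
\]
which is smooth by differentiation under the integral. So $B_\eps\in\cE_A$.

\smallskip
(ii) Let $x_0$ have a dense orbit. Every $F\in\cE_A$ satisfies $F(A^nx_0)=T^nF(x_0)$, so it is determined by $F(x_0)$. Hence $\dim\cE_A\le(\dim G)^2$. A finite-dimensional subspace of $L^1$ is closed, so (i) gives $B\in\cE_A$ after a change on a null set.

\smallskip
(iii) By (ii) we may take $B$ smooth, and then all its values lie in $W$. The continuous function $(x,y)\mapsto\|B(x)-B(y)\|$ is invariant under the ergodic map $A\times A$, so it is constant. It vanishes on the diagonal, and therefore everywhere.
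\end{proof}

\subsection{Proof of Theorem~\ref{theorem main}}
The bi-Lipschitz maps $h$ and $h^{-1}$ preserve null sets. By Rademacher's theorem, $Dh_x$ exists for almost every $x$, and both $Dh_x$ and its inverse are uniformly bounded. So the formula
\[
J(h(x))=Dh_x\,J_X(x)\,(Dh_x)^{-1}
\]
defines, up to a null set, a bounded measurable map $J\colon M\to\End(\fg)$. The conjugacy equation gives $Dh_{f(x)}=L\,Dh_x\,(Df_x)^{-1}$ almost everywhere, and $(Df_x)^{-1}J_X(f(x))Df_x=J_X(x)$ since $f$ is holomorphic. Therefore $J\circ A=LJL^{-1}$ almost everywhere. By Lemma~\ref{lemma tensor}, we may change $J$ on a null set so that it lies in the finite-dimensional space $\cE_A$. If $A$ is weakly mixing, then $J$ is moreover constant.

It remains to show that $h$ is smooth. Let $z$ be a local holomorphic coordinate function on $X$, and put $u=z\circ h^{-1}$. This function is locally Lipschitz, and the chain rule gives $du\circ J=i\,du$ almost everywhere. Take a basis $(e_j)$ of $\fg$ and form the smooth complex vector fields $Z_j=e_j+iJe_j$ on $M$. Then
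\[
Z_ju=du(e_j)+i\,du(Je_j)=0
\]
almost everywhere, and hence in the sense of distributions. So $Pu=0$ for $P=\sum_j\overline{Z_j}Z_j$. Up to sign, the principal symbol of $P$ at a real covector $\xi\ne0$ is
\[
\sum_j\bigl(\xi(e_j)^2+\xi(Je_j)^2\bigr)>0.
\]
By elliptic regularity $u$ is smooth, and so $h^{-1}$ is smooth. Its derivative is everywhere injective because $h$ is Lipschitz. By the inverse function theorem, $h$ is a $C^\infty$ diffeomorphism.

Now $h_*J_X$ is a smooth complex structure for which $h$ is biholomorphic and $A=h\circ f\circ h^{-1}$ is holomorphic. It equals $J$ almost everywhere, hence everywhere by continuity. Thus it belongs to $\cE_A$, and it is left-invariant when $A$ is weakly mixing. \qed

\end{document}
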